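\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\Ub}{\overline{U}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{Disjoint cycles of prescribed lengths in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degree $d(x)$ of a vertex~$x$ in a digraph is the sum of its indegree and its
outdegree. Wang conjectured in 2000 that every digraph of order~$n$ and minimum degree
at least $(3n-3)/2$ contains disjoint directed cycles of any given lengths
$n_1,\dots,n_k\ge 2$ with $n_1+\dots+n_k\le n$. We prove this conjecture for all~$n$.
In fact, it suffices that $d(x)+d(y)\ge 3n-3$ whenever $xy$ is not an edge, and we
also obtain the best possible bound when the cycles have to contain prescribed vertices.
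If the cycles cover all vertices and their lengths are at least~$3$ and differ by a factor
of less than two, we show that Wang's condition forces every orientation of them.
Finally, we prove an analogue of the conjecture for bipartite digraphs.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Corr\'adi and Hajnal~\cite{CH}, every graph of order $n=3k$ and
minimum degree at least $2n/3$ can be partitioned into triangles. Aigner and
Brandt~\cite{AB} extended this to cycles of arbitrary lengths: a graph of order~$n$ and
minimum degree at least $(2n-1)/3$ contains every disjoint union of cycles on at most~$n$
vertices.

This paper is about the corresponding problem for digraphs. Our digraphs have no loops
or parallel edges, but two vertices may be joined in both directions. We then say that they
form a \emph{double edge}, and we regard this as a cycle of length~$2$. Cycles are
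directed unless we say otherwise. The \emph{degree} of a vertex~$x$ is
$d(x):=d^+(x)+d^-(x)$, and $\delta(D)$ denotes the minimum degree of a digraph~$D$.
Wang~\cite{W00} proved that every digraph~$D$ of order~$n$ with $\delta(D)\ge(3n-3)/2$
contains $\lfloor n/3\rfloor$ disjoint triangles, and he conjectured that the same bound
works for all cycle lengths (see also~\cite{WWY}).

\begin{conj}[Wang]\label{conj:wang}
Let $n_1,\dots,n_k\ge 2$ be integers with $n_1+\dots+n_k\le n$. Then every digraph~$D$ on~$n$
vertices with $\delta(D)\ge(3n-3)/2$ contains $k$ disjoint cycles of lengths
$n_1,\dots,n_k$.
\end{conj}

Several special cases are known. Little and Wang~\cite{LW} dealt with partitions into two
cycles, and Zhang and Wang~\cite{ZW} with partitions into cycles of length~$4$.
Wang~\cite{W20} found $k$ disjoint cycles of length at least~$q$ whenever $n\ge qk$.
Czygrinow, Kierstead and Molla~\cite{CKM} gave another proof for triangles, which allows
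the triangles to be oriented arbitrarily. They obtained a similar result for cycles of a
fixed odd length when~$n$ is large (see~\cite{Molla}). For general lengths, H.~Wang,
Y.~Wang and Yan~\cite{WWY} proved the conclusion of Conjecture~\ref{conj:wang} under the
stronger assumption that all indegrees and all outdegrees are at least $(3n-3)/4$.
For recent asymptotic results under assumptions of this kind, see Molla and
Treglown~\cite{MT}.

We prove Conjecture~\ref{conj:wang} for all~$n$ and all choices of the lengths. Our main
result is stronger than the conjecture in two respects. It only requires an Ore-type
condition, and it allows us to prescribe a vertex on each cycle.

\begin{thm}\label{thm:main}
Let $n_1,\dots,n_k\ge 2$ be integers with $n_1+\dots+n_k\le n$. Let $0\le r\le k$ and put
$s:=\min\{r,k-1\}$. Suppose that~$D$ is a digraph on~$n$ vertices such that
$$
d(x)+d(y)\ge 3n+s-3
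$$
for all distinct vertices $x,y$ for which $xy$ is not an edge. Then for all distinct
vertices $z_1,\dots,z_r$ there are disjoint cycles $C_1,\dots,C_k$ in~$D$ such that $C_i$
has length~$n_i$ for all $i\le k$ and contains~$z_i$ for all $i\le r$.
\end{thm}

Taking $r=0$ and $r=k$ gives the following.

\begin{cor}\label{cor:wang}
Conjecture~\ref{conj:wang} is true. Moreover, if $\delta(D)\ge(3n+k-4)/2$, then one can
also prescribe one vertex of each of the~$k$ cycles.
\end{cor}

The bound in Theorem~\ref{thm:main} is best possible for all~$k$ and~$r$ and all $n\ge 4k$.
To see this, take a complete digraph on~$n$ vertices and split the vertices other than
$z_1,\dots,z_s$ into sets~$A$ and~$B$ of sizes $\lceil(n-s)/2\rceil$ and
$\lfloor(n-s)/2\rfloor$. Delete all edges from~$B$ to~$A$. The ends of each deleted edge
now have degree sum $3n+s-4$. Let $n_1=\dots=n_{k-1}=2$ and $n_k=n-2k+2$. The cycle~$C_k$
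would have to avoid $z_1,\dots,z_s$, and so it would lie inside~$A$ or inside~$B$. But both
sets have fewer than~$n_k$ vertices. This digraph has minimum degree
$\lceil(3n+s-3)/2\rceil-1$, so both bounds in Corollary~\ref{cor:wang} are best possible
too. If $r=0$, then the bound in Theorem~\ref{thm:main} is even best possible for every
choice of lengths with sum~$n$, as one sees by deleting all edges into one vertex of a
complete digraph.

It is natural to ask for other orientations of the cycles as well. We show that Wang's
condition forces all of them, provided that the cycles cover~$D$ and have comparable lengths.

\begin{thm}\label{thm:orient}
Let $n_1,\dots,n_k\ge 3$ be integers with $n_1+\dots+n_k=n$ and $\max_i n_i<2\min_i n_i$.
Then every digraph~$D$ on~$n$ vertices with $\delta(D)\ge(3n-3)/2$ contains every
orientation of the disjoint union of undirected cycles of lengths $n_1,\dots,n_k$.
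\end{thm}

In particular, for every $q\ge 3$ and every multiple~$n$ of~$q$, such a digraph can be
partitioned into copies of any given orientation of the $q$-cycle. We do not know whether
the restriction on the ratio of the lengths in Theorem~\ref{thm:orient} can be removed.

Our last result concerns bipartite digraphs with two vertex classes of size~$N$. Wang,
Little and Teo~\cite{WLT} showed that if $d(x)+d(y)\ge 3N+1$ for all $x,y$ in different
classes, then the digraph can be partitioned into two cycles of any given even lengths
with sum~$2N$. We extend this to any number of cycles.

\begin{thm}\label{thm:bip}
Let $n_1,\dots,n_k$ be positive integers with $n_1+\dots+n_k\le N$. Let~$D$ be a bipartite
digraph with vertex classes~$X$ and~$Y$ of size~$N$. Suppose that $d(x)+d(y)\ge 3N+1$ for
all $x\in X$ and $y\in Y$ which do not form a double edge. Then~$D$ contains $k$ disjoint
cycles of lengths $2n_1,\dots,2n_k$.
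\end{thm}

This bound is best possible for every $N\ge 2$. Indeed, choose one vertex in each class of
a complete bipartite digraph and delete all edges which these two receive from the other
vertices. The relevant degree sums equal~$3N$, and there is no Hamilton cycle.

The proofs are elementary. To prove Theorem~\ref{thm:main} we construct the cycles one at
a time, using the vertex exchanges which go back to the packing theorems of
Catlin~\cite{Catlin} and of Sauer and Spencer~\cite{SS}. Under Wang's condition, an unused
vertex can take the place of about half of all the vertices without destroying the cycles
found so far. We would like to use one of the vertices which can be freed in this way to
close a path into the next cycle. The difficulty is that the condition does not control
indegrees and outdegrees separately. The first vertex of the path might have indegree
about $n/2$ and the last one outdegree about $n/2$, and then there may be no vertex at all
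which closes it. So we first use exchanges to grow a path which consists of double edges.
This path can be traversed in both directions, and hence any vertex which misses at most
one of the four possible edges between itself and the two ends will close it.
The idea of working with double edges, and of recording only the number of edges between
two vertices, was used by Czygrinow, Kierstead and Molla~\cite{CKM}. For
Theorem~\ref{thm:orient} we place all the cycles at once so as to minimize the number of
missing edges, in the spirit of Eaton's work on near packings~\cite{Eaton}, and we exchange
whole segments rather than single vertices.

\section{Notation and tools}\label{sec:notation}

Let~$D$ be a digraph on~$n$ vertices. The edge from~$x$ to~$y$ is denoted by~$xy$. For
$U\subseteq V(D)$ we put $\Ub:=V(D)\setminus U$, and we say that~$U$ \emph{spans a cycle}
if~$D$ has a cycle with vertex set~$U$.

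For distinct vertices $x,y$, let $h(x,y)\in\{0,1,2\}$ be the number of those among $xy$ and
$yx$ which are not edges of~$D$. Put $h(x,x):=0$. For a set~$A$ of vertices let
$h(x,A):=\sum_{y\in A}h(x,y)$, and let
$$
h(x):=h(x,V(D))=2n-2-d(x).
$$

A \emph{double path} is a sequence $v_1\dots v_t$ of $t\ge1$ distinct vertices in which any
two consecutive vertices form a double edge. A \emph{ring} is a cyclically ordered sequence
$R=v_1\dots v_t$ of $t\ge 3$ distinct vertices, which need not be adjacent in~$D$. Its
\emph{links} are the pairs $\{v_1,v_2\},\dots,\{v_{t-1},v_t\},\{v_t,v_1\}$. The
\emph{weight} of a link $\{x,y\}$ is $h(x,y)$, and the weight $\wt(R)$ of~$R$ is the sum of
the weights of its links.

\begin{prop}\label{prop:ring}
Let~$R$ be a ring on~$t$ vertices with $\wt(R)\le 1$. Then $D[V(R)]$ contains every
orientation of the $t$-cycle. In particular, $V(R)$ spans a cycle.
\end{prop}

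\begin{proof}
Choose a link such that all the other links are double edges. Its two vertices are joined
by an edge~$e$ of~$D$. Map one edge of the given oriented cycle onto~$e$, respecting its
direction, and continue around~$R$. All further edges are mapped to double edges.
\end{proof}

We will often reverse part of a ring, as in the usual proof of Ore's theorem~\cite{Ore}.
Given a ring $R=v_1\dots v_t$ and $1\le \ell<t$, let $R_\ell$ be the ring
$v_1\dots v_\ell v_tv_{t-1}\dots v_{\ell+1}$. Then
\begin{equation}\label{eq:reverse}
\wt(R_\ell)=\wt(R)-h(v_1,v_t)-h(v_\ell,v_{\ell+1})+h(v_t,v_\ell)+h(v_1,v_{\ell+1}).
\end{equation}

Now let~$\mathcal C$ be a collection of disjoint cycles in~$D$, and let $V(\mathcal C)$ be
the set of their vertices. For $w\in V(\mathcal C)$, let~$w^-$ and~$w^+$ be the predecessor
and the successor of~$w$ on its cycle. (They coincide if the cycle has length~$2$.)
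We say that a vertex $a\notin V(\mathcal C)$ \emph{can replace} a vertex $w\neq a$ if either
$w\notin V(\mathcal C)$, or $w\in V(\mathcal C)$ and both $w^-a$ and $aw^+$ are edges.
In the latter case, substituting~$a$ for~$w$ gives a collection of disjoint cycles of the
same lengths which avoids~$w$.

\begin{prop}\label{prop:replace}
If $a\notin V(\mathcal C)$, then there are at most $h(a,V(\mathcal C))$ vertices $w\neq a$
which~$a$ cannot replace.
\end{prop}

\begin{proof}
Each such~$w$ lies in $V(\mathcal C)$, and one of $w^-a$ and $aw^+$ is missing from~$D$.
This missing edge determines~$w$. Indeed, if it is directed towards~$a$ then~$w$ is the
successor of its other end, and otherwise~$w$ is the predecessor of its other end.
\end{proof}

\section{Preliminary results}\label{sec:prelim}

Let $D$, $n_1,\dots,n_k$, $s$ and $z_1,\dots,z_r$ be as in Theorem~\ref{thm:main}. We call
$z_1,\dots,z_r$ the \emph{roots}. A set of vertices is \emph{$j$-suitable} if it has
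size~$n_j$, it contains~$z_j$ in the case when $j\le r$, and it contains no other root.

The lemmas in this section describe how to find the $i$th cycle once the first $i-1$ have
been found. So fix $i$ with $1\le i\le k$, and put
$$
t:=n_i \qquad\text{and}\qquad m:=n-t-s.
$$
The degree condition of Theorem~\ref{thm:main} then says that
\begin{equation}\label{eq:ore}
h(x)+h(y)\le m+t-1 \qquad\text{whenever } h(x,y)\ge 1.
\end{equation}
Call a set~$U$ \emph{available} if it is $i$-suitable and $D-U$ contains disjoint cycles
$C_1,\dots,C_{i-1}$ such that $V(C_j)$ is $j$-suitable for all $j<i$. Our aim is to show
that if there is an available set, then there is one which spans a cycle. The first lemma
allows us to pass from one available set to another.

\begin{lemma}\label{lem:exchange}
Let~$U$ be available and let $a\in U$ be a vertex which is not a root. Then there is a set
$W\subseteq\Ub$ which contains no root, such that $|W|\ge m-h(a,\Ub)$ and
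$(U\setminus\{a\})\cup\{w\}$ is available for every $w\in W$.
\end{lemma}

\begin{proof}
If $i\le r$ then $\Ub$ contains $r-1\le s$ roots. If $i>r$ then $r\le k-1$, and so
$\Ub$ contains $r=s$ roots. In both cases, at least~$m$ vertices of~$\Ub$ are not roots.
Let~$\mathcal C$ be a collection of cycles which shows that~$U$ is available. Take~$W$ to
be the set of those vertices in~$\Ub$ which are not roots and which~$a$ can replace. Since
$V(\mathcal C)\subseteq\Ub$, Proposition~\ref{prop:replace} gives $|W|\ge m-h(a,\Ub)$.
Exchanging~$a$ with a vertex $w\in W$ does not move any root, so
$(U\setminus\{a\})\cup\{w\}$ is available.
\end{proof}

\begin{lemma}\label{lem:path}
If there is an available set, then there is a double path whose vertex set is available.
\end{lemma}

\begin{proof}
Consider all pairs consisting of an available set~$U$ and a double path $Q=q_1\dots q_p$
inside~$U$, where we require that $z_i\in V(Q)$ if $i\le r$. Such pairs exist, since~$Q$
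may be a single vertex. Choose one for which~$p$ is maximum, and suppose that $p<t$. Let
$b:=q_p$ and pick $a\in U\setminus V(Q)$. Then~$a$ is not a root.

As~$Q$ cannot be extended inside~$U$ at either end, we have $h(a,q_1)\ge 1$, and
$h(b,u)\ge1$ for all $u\in U\setminus V(Q)$. Moreover,
$$
h(b,q_\ell)+h(a,q_{\ell+1})\ge 1\qquad\text{for all } 1\le \ell<p,
$$
since otherwise $q_1\dots q_\ell q_pq_{p-1}\dots q_{\ell+1}a$ would be a longer double path.
Adding up all these inequalities gives
$$
h(a,U)+h(b,U)\ge 1+(t-p)+(p-1)=t.
$$
Since $h(a,b)\ge 1$, it follows from~(\ref{eq:ore}) that $h(a,\Ub)+h(b,\Ub)\le m-1$.

Let~$W$ be the set obtained by applying Lemma~\ref{lem:exchange} to~$U$ and~$a$. Then
$|W|>h(b,\Ub)$, and so $h(b,w)=0$ for some $w\in W$. But now $q_1\dots q_pw$ is a double
path inside the available set $(U\setminus\{a\})\cup\{w\}$, which contradicts the
maximality of~$p$.
\end{proof}

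The next lemma shows that if the double path cannot be closed, then we can move it forward
by one vertex, and many edges are missing at its first two vertices.

\begin{lemma}\label{lem:slide}
Suppose that no available set spans a cycle. Let $v_1\dots v_t$ be a double path whose
vertex set is available, and suppose that~$v_1$ is not a root. Then the following hold.
\begin{enumerate}
\item[(i)] $h(v_1,v_t)=2$.
\item[(ii)] There is a vertex~$w$, which is not a root, such that $v_2\dots v_tw$ is a
double path whose vertex set is available.
\item[(iii)] $h(v_1)+h(v_2)\ge m+t+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U:=\{v_1,\dots,v_t\}$. Since a double edge is a cycle, we have $t\ge 3$. So by
Proposition~\ref{prop:ring}, every ring whose vertex set is available has weight at
least~$2$. The ring $R=v_1\dots v_t$ has weight $h(v_1,v_t)$, which proves~(i).

By~(\ref{eq:reverse}), for all $1\le\ell<t$ we have
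$h(v_t,v_\ell)+h(v_1,v_{\ell+1})=\wt(R_\ell)\ge 2$. Summing over~$\ell$ gives
$h(v_1,U)+h(v_t,U)\ge 2t-2$. Together with~(i) and~(\ref{eq:ore}) this yields
\begin{equation}\label{eq:ends}
h(v_1,\Ub)+h(v_t,\Ub)\le m-t+1.
\end{equation}
Let~$W$ be the set obtained by applying Lemma~\ref{lem:exchange} to~$U$ and~$v_1$. Then
(\ref{eq:ends}) shows that $|W|\ge m-h(v_1,\Ub)>h(v_t,\Ub)$. So some $w\in W$ satisfies
$h(v_t,w)=0$, which proves~(ii).

Finally, for every $w\in W$ the vertex set of the ring $v_2\dots v_tw$ is available, and so
its weight $h(v_2,w)+h(v_t,w)$ is at least~$2$. Thus
$$
h(v_2,\Ub)+h(v_t,\Ub)\ge 2|W|\ge 2m-2h(v_1,\Ub).
$$
Using~(\ref{eq:ends}) once more, we obtain
$$
h(v_1,\Ub)+h(v_2,\Ub)\ge 2m-\bigl(h(v_1,\Ub)+h(v_t,\Ub)\bigr)\ge m+t-1.
$$
This implies~(iii), as $h(v_1,U)\ge2$ by~(i).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We show by induction on $i=0,\dots,k$ that~$D$ contains disjoint cycles $C_1,\dots,C_i$
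such that $V(C_j)$ is $j$-suitable for all $j\le i$. The case $i=k$ is the theorem, and
there is nothing to prove for $i=0$.

So let $i\ge1$, suppose that $C_1,\dots,C_{i-1}$ have been found, and use the notation of
Section~\ref{sec:prelim}. At least $n_i+\dots+n_k\ge n_i+(k-i)$ vertices lie outside these
cycles. The roots among them are precisely the~$z_j$ with $i\le j\le r$, and at most $k-i$
of these have $j>i$. Hence there is an available set. It remains to show that some
available set spans a cycle, so suppose that this is not the case.

By Lemma~\ref{lem:path} there is a double path $v_1\dots v_t$ whose vertex set is available.
It contains at most one root, so after reversing it if necessary we may assume that~$v_1$
is not a root. Let~$w$ be a vertex as in Lemma~\ref{lem:slide}(ii). Then
Lemma~\ref{lem:slide} applies both to $v_1v_2\dots v_t$ and to $wv_tv_{t-1}\dots v_2$.
Part~(iii) gives
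$$
\bigl(h(v_1)+h(v_2)\bigr)+\bigl(h(w)+h(v_t)\bigr)\ge 2(m+t+1).
$$
On the other hand, part~(i) gives $h(v_1,v_t)=h(w,v_2)=2$, and so~(\ref{eq:ore}) implies that
$$
\bigl(h(v_1)+h(v_t)\bigr)+\bigl(h(w)+h(v_2)\bigr)\le 2(m+t-1).
$$
The two left hand sides are equal. This contradiction proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:orient}}

The degree condition says that $h(x)\le(n-1)/2$ for every vertex~$x$. Among all partitions
of~$V(D)$ into rings with $n_1,\dots,n_k$ vertices, choose one of minimum total weight. By
Proposition~\ref{prop:ring} it is enough to show that each of its rings has weight at
most~$1$. So suppose that one of them, $R$ say, has weight at least~$2$. Let $t:=|V(R)|$.

Choose two distinct links of~$R$ whose weights add up to at least~$2$. Cutting~$R$ at these
links leaves two nonempty segments. Let~$P$ be the shorter one (or either one if they are
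equally long), and let~$p$ be its number of vertices. Our assumption on the lengths gives
\begin{equation}\label{eq:short}
1\le p\le t/2<\min_i n_i.
\end{equation}
Let~$x$ and~$y$ be the first and the last vertex of~$P$, where possibly $x=y$. Let~$u$ be the
vertex before~$x$ on~$R$ and let~$v$ be the vertex after~$y$. Thus
\begin{equation}\label{eq:two}
h(u,x)+h(y,v)\ge 2.
\end{equation}
For a set~$A$ of vertices, put $f(A):=h(u,A)+h(x,A)+h(y,A)+h(v,A)$. We claim that every
ring~$R'$ of our partition satisfies
\begin{equation}\label{eq:f}
f(V(R'))\ge 2|V(R')|.
\end{equation}
There are two cases.

\medskip

\noindent\textbf{Case~1.} $R'\neq R$.

\smallskip

\noindent
Write $R'=w_1\dots w_c$, with indices taken modulo~$c$. By~(\ref{eq:short}) we have $c>p$.
So for each~$j$ we obtain another partition into rings of the same sizes by interchanging~$P$
with the segment $w_{j+1}\dots w_{j+p}$. This removes four links, including $\{u,x\}$ and
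$\{y,v\}$, and it creates four new ones. The minimality of the total weight
and~(\ref{eq:two}) imply that the new links satisfy
$$
h(u,w_{j+1})+h(v,w_{j+p})+h(x,w_j)+h(y,w_{j+p+1})\ge 2.
$$
Summing over $j=1,\dots,c$ gives~(\ref{eq:f}).

\medskip

\noindent\textbf{Case~2.} $R'=R$.

\smallskip

\noindent
Consider any link of~$R$, and write $R=v_1\dots v_t$ so that this link is $\{v_t,v_1\}$. By
minimality, $\wt(R_\ell)\ge\wt(R)$ for all $1\le\ell<t$. So~(\ref{eq:reverse}) shows that
$$
h(v_t,v_\ell)+h(v_1,v_{\ell+1})\ge h(v_1,v_t)+h(v_\ell,v_{\ell+1}).
$$
Summing over~$\ell$, we find that
$$
h(v_1,V(R))+h(v_t,V(R))\ge (t-2)\,h(v_1,v_t)+\wt(R).
$$
Apply this to each of the links $\{u,x\}$ and $\{y,v\}$ and add the results.
By~(\ref{eq:two}) we get $f(V(R))\ge 2(t-2)+2\wt(R)\ge 2t$, as claimed.

\medskip

Adding up~(\ref{eq:f}) over all rings of the partition now gives
$$
2n\le f(V(D))=h(u)+h(x)+h(y)+h(v)\le 2(n-1).
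$$
This contradiction proves Theorem~\ref{thm:orient}.\qed

\section{Proof of Theorem~\ref{thm:bip}}

We follow Sections~\ref{sec:prelim} and~\ref{sec:main}, but we now count only the missing
edges between~$X$ and~$Y$. So we redefine $h(x,y):=0$ if~$x$ and~$y$ lie in the same class,
and we only consider double paths and rings which alternate between the classes. For these,
Proposition~\ref{prop:ring} remains valid. We have $h(x)=2N-d(x)$, and so
\begin{equation}\label{eq:orebip}
h(x)+h(y)\le N-1\qquad\text{whenever } h(x,y)\ge1.
\end{equation}

By induction on~$k$, we may assume that~$D$ contains disjoint cycles of lengths
$2n_1,\dots,2n_{k-1}$. Put $t:=n_k$ and $m:=N-t$. Call a set~$U$ \emph{available} if it has
exactly~$t$ vertices in each class and $D-U$ contains disjoint cycles of these $k-1$ lengths.
Available sets exist, and we suppose for a contradiction that none of them spans a cycle.
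If~$w$ lies in the same class as~$a$, then the missing edge assigned to~$w$ in the proof of
Proposition~\ref{prop:replace} has one end in each class. So that proof gives the following.

\begin{enumerate}
\item[$(*)$] If~$U$ is available and $a\in U$, then there is a set $W\subseteq\Ub$ of at
least $m-h(a,\Ub)$ vertices, all in the class of~$a$, such that
$(U\setminus\{a\})\cup\{w\}$ is available for every $w\in W$.
\end{enumerate}

We first find a double path whose vertex set is available. Choose an available set~$U$ and
a double path $Q=q_1\dots q_p$ inside~$U$ such that~$p$ is maximum, and suppose that $p<2t$.
By symmetry we may assume that $b:=q_p$ lies in~$Y$. Then~$Q$ has at most $p/2<t$ vertices
in~$X$, so there is a vertex $a\in (U\cap X)\setminus V(Q)$. Consider any $x\in U\cap X$.
If $x\notin V(Q)$ then $h(b,x)\ge 1$. If $x=q_\ell$ then $\ell<p$ and
$h(b,q_\ell)+h(a,q_{\ell+1})\ge1$, as in the proof of Lemma~\ref{lem:path}. Summing
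over~$x$ gives $h(a,U)+h(b,U)\ge t$. Since $h(a,b)\ge 1$, we deduce from~(\ref{eq:orebip})
that $h(a,\Ub)+h(b,\Ub)\le m-1$. So the set~$W$ in~$(*)$ contains a vertex~$w$ with
$h(b,w)=0$. Then $q_1\dots q_pw$ contradicts the maximality of~$p$. Hence $p=2t$.

Now let $v_1\dots v_{2t}$ be any double path whose vertex set~$U$ is available. As~$U$ spans
no cycle, we have $t\ge2$. For each odd $\ell<2t$, the ring
$v_1\dots v_\ell v_{2t}v_{2t-1}\dots v_{\ell+1}$ alternates between the classes, so its weight
$h(v_{2t},v_\ell)+h(v_1,v_{\ell+1})$ is at least~$2$. Taking $\ell=1$ shows that
$h(v_1,v_{2t})=2$, and summing over~$\ell$ shows that $h(v_1,U)+h(v_{2t},U)\ge 2t$. Thus
(\ref{eq:orebip}) gives
\begin{equation}\label{eq:endsbip}
h(v_1)+h(v_{2t})\le N-1\qquad\text{and}\qquad h(v_1,\Ub)+h(v_{2t},\Ub)\le m-t-1.
\end{equation}
Let~$W$ be the set given by~$(*)$ for $a=v_1$. For every $w\in W$ the ring
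$v_2\dots v_{2t}w$ has weight $h(v_2,w)+h(v_{2t},w)\ge 2$. Hence
$h(v_2,\Ub)+h(v_{2t},\Ub)\ge 2m-2h(v_1,\Ub)$, and together with~(\ref{eq:endsbip}) this yields
\begin{equation}\label{eq:firstbip}
h(v_1)+h(v_2)\ge 2m-(m-t-1)=N+1.
\end{equation}

Moreover, (\ref{eq:endsbip}) implies that $|W|>h(v_{2t},\Ub)$, so $h(v_{2t},w)=0$ for some
$w\in W$. Then $wv_{2t}\dots v_2$ is another double path whose vertex set is available.
Applying~(\ref{eq:firstbip}) and the first inequality in~(\ref{eq:endsbip}) to both paths,
we obtain
$$
2(N+1)\le h(v_1)+h(v_2)+h(v_{2t})+h(w)\le 2(N-1).
$$
This contradiction proves Theorem~\ref{thm:bip}.\qed

\end{document}
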